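\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Extensions of representations via traces]{Extensions of representations of $p$-adic groups via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Adler and Prasad on extensions
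between irreducible representations of $p$-adic groups, by computing a trace
on a Jacquet module in two ways.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The constituents of a parabolically induced representation can have non-split
extensions even when the induced representation itself is semisimple.
Adler and Prasad \cite{AP} determined these extensions in two situations,
by two unrelated methods. The purpose of this paper is to obtain both of their
results from Frobenius reciprocity, the geometric lemma, and the fact that the
rank of a projection is its trace.

Let $k$ be a non-archimedean local field of any characteristic, $G$ the group
of $k$-points of a connected reductive $k$-group, and $Z$ its center.
Representations are smooth and complex. For a character $\chi$ of $Z$ and a
Levi subgroup $M$ of $G$ (possibly $G$ itself), write $\RR^\chi(M)$ for the
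category of representations of $M$ on which $Z$ acts by $\chi$, and $\Ext^r_M$
for Ext in this category. Throughout, $\chi$ is the central character of the
induced representation under discussion.

The main theorem of \cite{AP} reads as follows.

\begin{thm}
\label{thm:main}
Let $\pi=i_P^G\sigma$ be obtained by normalized induction from an irreducible
supercuspidal representation $\sigma$ of $M$, where $P=MN$ is a maximal
parabolic subgroup of $G$. Then either $\pi$ is irreducible and
$\Ext^1_G(\pi,\pi)=\C$, or $\pi$ has length two, its constituents $\pi_1,\pi_2$
are inequivalent, and
$$
\Ext^1_G(\pi_i,\pi_j)=
\begin{cases}
0 & \text{if $i=j$},\\
\C & \text{if $i\neq j$}.
\end{cases}
$$
\end{thm}

For the second theorem, fix a character $\omega$ of $k^\times$ of order $n$.
Put $S=\{1,\omega,\dots,\omega^{n-1}\}$, and regard $Q=k^\times/\ker\omega$ as
the character group of $S$. Let $\Pi$ be the principal series representation of
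$\GL_n(k)$ induced from $1\otimes\omega\otimes\cdots\otimes\omega^{n-1}$.
As we recall in \S\ref{sec:sln-prelim}, its restriction to $\SL_n(k)$ is a sum
$\bigoplus_{a\in Q}\pi_a$ of inequivalent irreducible representations, where
$\pi_1$ is any one of the summands and
$\pi_a=\Pi(\diag(a,1,\dots,1))\,\pi_1$.
Let $Y$ be the augmentation ideal of $\C[S]$. For $e\in Q$, let
$\Lambda^rY[e]$ be the subspace of $\Lambda^rY$ on which $S$ acts by $e$.

\begin{thm}
\label{thm:sln}
For all $a,b\in Q$ and all $r\geq0$,
$$
\Ext^r_{\SL_n(k)}(\pi_a,\pi_b)\cong\Lambda^rY[ba^{-1}].
$$
Thus $\Ext^1_{\SL_n(k)}(\pi_a,\pi_b)$ is $0$ for $a=b$, and is $\C$ otherwise.
\end{thm}

Since $\SL_n(k)$ has finite center, it makes no difference here whether the
central character is fixed.

The hard case of Theorem \ref{thm:main} is the one where
$\pi=\pi_1\oplus\pi_2$, and it already shows the idea. Take a non-zero class
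$\xi$ in the line $\Ext^1_M(\sigma,\sigma)$, induce it to $G$, and apply the
Jacquet functor. The result is a self-extension of $\sigma\oplus\sigma$, that
is, a $2\times2$ matrix of multiples of $\xi$. By Frobenius reciprocity, its
diagonal entries are $\dim\Ext^1_G(\pi_i,\pi_i)\cdot\xi$. By the geometric
lemma, it is conjugate to a triangular matrix with diagonal entries $\xi$ and
$-\xi$. So its trace is zero, and both dimensions vanish. The same calculation,
with an element of the diagonal torus of $\GL_n(k)$ inserted in the trace, gives
Theorem \ref{thm:sln}.

\begin{rem}
In \cite{AP}, Theorem \ref{thm:main} is deduced from the vanishing theorem of
Schneider and Stuhler, their proof of Kazhdan's orthogonality conjecture
\cite{SS}, and Arthur's work on elliptic tempered characters \cite{Ar}.
Theorem \ref{thm:sln} is proved there by means of types and Hecke algebras, for
$\omega$ unramified or totally ramified. Both theorems are stated in
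characteristic zero.

Two other approaches are available. Theorem \ref{thm:main} concerns the top
non-vanishing degree, so it can be read off from the duality theorem of
\cite{SS} and the properties of the Aubert--Zelevinsky involution; see
\cite{NP} for these. Also, Opdam and Solleveld \cite{OS} compute all Ext groups
between irreducible tempered representations, in any characteristic. They use
Meyer's comparison with Ext over the Schwartz algebra, Harish-Chandra's Fourier
isomorphism, and the theory of $R$-groups. These theorems are much more general
than the ones above, and in view of them we claim no novelty for dropping the
hypotheses on $k$ and $\omega$. The point of our proof is that it needs none of
the results named in this remark. It uses no character theory, Hecke algebras,
intertwining integrals, Bernstein center or second adjointness.
\end{rem}

\begin{rem}
Reducing Ext groups to the cohomology of a lattice by Frobenius reciprocity is
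a standard method. It goes back to Casselman \cite{Ca} and Borel--Wallach
\cite{BW}, and is used by Dat \cite{Da}, by Orlik \cite{Or}, and in \cite{AP}
for indecomposable $\pi$. In that case we follow \cite{AP}, except that a
periodicity argument replaces the vanishing theorem. This too is a familiar
device; see for instance \cite{Ch}. What seems to be new is the trace identity,
Proposition \ref{prop:trace}.
\end{rem}

\section{Preliminary results}
\label{sec:prelim}

In this section and the next, $P=MN$ is any parabolic subgroup of $G$, and
$\sigma\in\RR^\chi(M)$ is irreducible and supercuspidal. Write $I=i_P^G$, and
let $R$ be the normalized Jacquet functor along $N$. Put $W=N_G(M)/M$, and let
$W_\sigma$ be the stabilizer in $W$ of the class of $\sigma$.

We compose Ext classes with morphisms in the sense of Yoneda. An exact functor
$F$ induces linear maps $\xi\mapsto F(\xi)$ on Ext groups. A natural
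transformation $\alpha\colon F\to F'$ of exact functors satisfies
\begin{equation}
\label{eq:natural}
\alpha_X\circ F(\xi)=F'(\xi)\circ\alpha_X
\qquad\text{for }\xi\in\Ext^r(X,X),
\end{equation}
as one sees by applying $\alpha$ to an exact sequence representing $\xi$.
If $F$ has an exact right adjoint $H$, then $F$ preserves projective
resolutions. So applying $F$ and composing with the counit $FHX\to X$ gives an
isomorphism
\begin{equation}
\label{eq:adjoint}
\Ext^r(U,HX)\xrightarrow{\ \sim\ }\Ext^r(FU,X).
\end{equation}

We use the following basic facts about $p$-adic groups.

\begin{enumerate}[(A)]
\item
\emph{Frobenius reciprocity} \cite[\S2.3]{BZ}. The functors $I$ and $R$ are
exact, and $R$ is left adjoint to $I$, so \eqref{eq:adjoint} applies to them.
The counit $\varepsilon\colon RI\sigma\to\sigma$ is evaluation at $1$. In
particular, $\varepsilon$ is non-zero on $R\tau$ for every non-zero
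subrepresentation $\tau$ of $I\sigma$.

\item
\emph{The geometric lemma} \cite[\S\S2.12--2.13]{BZ}. On representations $X$
of $M$ whose proper Jacquet modules all vanish, the filtration by supports on
$P\backslash G/P$ gives a filtration of $RI$ by subfunctors. Its non-zero
successive quotients are the conjugation functors $X\mapsto wX$, one for each
$w\in W$. These are exact, and hence so are the subfunctors. In particular,
$\sigma$ occurs in $RI\sigma$ with multiplicity $|W_\sigma|$.

\item
\emph{Cuspidal support} \cite[\S\S2.5--2.9]{BZ}. As $P'$ runs through the
parabolic subgroups with Levi factor $M$, the representations
$i_{P'}^G\sigma$ have finite length and have the same constituents, with the
same multiplicities. Each constituent embeds in at least one of them.

\item
\emph{Supercuspidal representations} \cite[\S VI.3]{Re}. Let $M^0$ be the open
normal subgroup of $M$ generated by its compact subgroups. Then $M/M^0$ is a
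lattice, in which the center of $M$ has image of finite index. The restriction
to $M^0$ of an irreducible supercuspidal representation is projective, and is a
finite direct sum of irreducible representations.

\item
\emph{Finite cohomological dimension} (cf.\ \cite{Ca}, \cite[Chapter X]{BW}).
We have $\Ext^r_G=0$ for all large $r$. Indeed, the reduced Bruhat--Tits
building is contractible and finite-dimensional, so tensoring its cellular chain
complex with $\tau\in\RR^\chi(G)$ gives a finite resolution of $\tau$. The terms
are sums of representations compactly induced from stabilizers of cells. These
stabilizers are open and compact modulo $Z$, so the terms are projective in
$\RR^\chi(G)$.
\end{enumerate}

Put $L=M/ZM^0$ and $V=\Hom(L,\C)$. In terms of $k$-rational characters,
$V=(X^*(M)/X^*(G))\otimes\C$. If $P$ is maximal, then $\dim V=1$ and
$|W|\leq2$, and a non-trivial element of $W$ acts on $V$ by $-1$.

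\begin{lemma}
\label{lem:levi}
Tensoring with $\sigma$ gives an isomorphism
$$
\Lambda^rV=\Ext^r_{\C[L]}(\C,\C)\xrightarrow{\ \sim\ }\Ext^r_M(\sigma,\sigma).
$$
If $\rho\in\RR^\chi(M)$ is irreducible and supercuspidal, and
$\rho\not\cong\sigma$, then $\Ext^r_M(\rho,\sigma)=0$ for all $r$.
\end{lemma}

\begin{proof}
Let $\rho\in\RR^\chi(M)$ be any irreducible supercuspidal representation. The
exact functor $-\otimes\rho$ from $\C[L]$-modules to $\RR^\chi(M)$ has right
adjoint $\Hom_{M^0}(\rho,-)$, which is exact by (D). Thus \eqref{eq:adjoint}
gives
$$
H^r(L,U)\cong\Ext^r_M(\rho,\sigma),\qquad U=\Hom_{M^0}(\rho,\sigma).
$$
The space $U$ is finite-dimensional. The center of $M$ acts on it by scalars,
and has image of finite index in the abelian group $L$. So $U$ is a direct sum
of characters of $L$. Non-trivial characters of an abelian group have no
cohomology, so we may replace $U$ by $U^L=\Hom_M(\rho,\sigma)$. Both assertions
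follow from Schur's lemma.
\end{proof}

Thus each class in $\Ext^r_M(\sigma,\sigma)$ is obtained by tensoring a class
of $\C[L]$-modules with $\sigma$. Unipotent radicals in $M$ lie in $M^0$, so (B)
applies to the terms of the resulting exact sequence. The same description
shows that conjugation by $w\in W_\sigma$, followed by any identification
$w\sigma\cong\sigma$, acts on $\Ext^r_M(\sigma,\sigma)$ as $w$ acts on
$\Lambda^rV$.

\begin{cor}
\label{cor:rank-one}
If $P$ is maximal and $\tau$ is a constituent of $I\sigma$, then
$$
\dim\Ext^1_G(\tau,I\sigma)=\dim\Hom_G(\tau,I\sigma),
\qquad
\Ext^r_G(\tau,I\sigma)=0\quad\text{for } r\geq2.
$$
\end{cor}

\begin{proof}
Since $\dim V=1$, the lemma shows that for $X$ irreducible and supercuspidal,
$\Ext^r_M(X,\sigma)$ vanishes for $r\geq2$ and has the same dimension for $r=0$
and $r=1$. By the long exact sequence, the same is true of any $X$ of finite
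length with supercuspidal constituents. By (B) we may take $X=R\tau$. Now apply
(A).
\end{proof}

\section{A trace identity}

\begin{prop}
\label{prop:trace}
Suppose that $\pi=I\sigma$ is a direct sum of non-zero subrepresentations
$\pi_a$, indexed by a set $A$ with $|A|=|W_\sigma|$. Let $r\geq0$.
\begin{enumerate}[(a)]
\item
For each $a\in A$, we have $\Ext^r_G(\pi_a,\pi)\cong\Lambda^rV$. In
particular, the $\pi_a$ are pairwise inequivalent.
\item
Let $\gamma$ be a permutation of $A$, and let $t$ be an $M$-automorphism of
$R\pi$ with $\varepsilon\circ t=\varepsilon$ and
$t(R\pi_{\gamma(a)})=R\pi_a$ for all $a$. Suppose that $t$ preserves the
filtration in \textup{(B)}, and let $t_w$ be the scalar by which it acts on the
quotient $w\sigma$. Then
$$
\sum_{a\in A}\dim\Ext^r_G(\pi_a,\pi_{\gamma(a)})
=\sum_{w\in W_\sigma}t_w\,\tr(w\mid\Lambda^rV).
$$
\end{enumerate}
\end{prop}

For Theorem \ref{thm:main}, both $\gamma$ and $t$ will be the identity.

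\begin{proof}
Put $E=\Ext^r_M(\sigma,\sigma)=\Lambda^rV$. By Lemma \ref{lem:levi},
inequivalent irreducible supercuspidal representations have no extensions.
Hence every $X\in\RR^\chi(M)$ of finite length with supercuspidal constituents
is canonically the direct sum of a part $X_\sigma$, all of whose constituents
are $\sigma$, and a part in which $\sigma$ does not occur. The functor
$X\mapsto X_\sigma$ is exact, and
$\Ext^r_M(X,\sigma)=\Ext^r_M(X_\sigma,\sigma)$.

(a) By (A), $\sigma$ occurs in each $R\pi_a$, and by (B) it occurs $|A|$ times
in all. So $\varepsilon$ maps each $(R\pi_a)_\sigma$ isomorphically onto
$\sigma$. Let $s_a\colon\sigma\to(R\pi_a)_\sigma\subset R\pi$ be the inverse
map. By \eqref{eq:adjoint},
$$
\Phi_a\colon\Ext^r_G(\pi_a,\pi)\longrightarrow E,\qquad
\eta\longmapsto\varepsilon\circ R(\eta)\circ s_a,
$$
is an isomorphism. For $r=0$, this says that $\Hom_G(\pi_a,\pi)$ is a line, so
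the $\pi_a$ are inequivalent.

(b) Let $\xi\in E$. By \eqref{eq:natural},
$\varepsilon\circ RI(\xi)\circ s_a=\xi\circ\varepsilon\circ s_a=\xi$. In other
words, $\Phi_a^{-1}(\xi)$ is the restriction to $\pi_a$ of the class
$I(\xi)\in\Ext^r_G(\pi,\pi)$. Let $q_b\in\End_G(\pi)$ be the projection onto
$\pi_b$, put $\varepsilon_b=\varepsilon\circ R(q_b)$, and define
$p_{b,a}\in\End_\C(E)$ by
$$
p_{b,a}(\xi)=\varepsilon_b\circ RI(\xi)\circ s_a
=\Phi_a\bigl(q_b\circ\Phi_a^{-1}(\xi)\bigr).
$$
The second expression shows that $p_{b,a}$ corresponds under $\Phi_a$ to the
projection of $\Ext^r_G(\pi_a,\pi)$ onto its summand $\Ext^r_G(\pi_a,\pi_b)$.
Hence
\begin{equation}
\label{eq:rank}
\tr(p_{b,a}\mid E)=\dim\Ext^r_G(\pi_a,\pi_b).
\end{equation}

Suppose that $X$ is as above and that $X_\sigma\cong\sigma^{\oplus m}$. The
component in $\Ext^r_M(X_\sigma,X_\sigma)$ of a class $\theta\in\Ext^r_M(X,X)$
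is then an $m\times m$ matrix with entries in $E$. Write $\Tr\theta\in E$ for
the sum of its diagonal entries. A different identification of $X_\sigma$ with
$\sigma^{\oplus m}$ conjugates the matrix by an element of $\GL_m(\C)$, and so
gives the same sum. We compute $\Tr(t\circ RI(\xi))$, for $X=R\pi$, in two ways.

First identify $(R\pi)_\sigma$ with $\sigma^{\oplus A}$ by means of the $s_a$.
The coordinate maps are the $\varepsilon_a$, and the hypotheses on $t$ give
$$
\varepsilon_a\circ t=\varepsilon\circ R(q_a)\circ t
=\varepsilon\circ t\circ R(q_{\gamma(a)})=\varepsilon_{\gamma(a)}.
$$
So the diagonal entries of $t\circ RI(\xi)$ are the $p_{\gamma(a),a}(\xi)$.

Next choose an identification adapted to the filtration in (B), which is
possible since $(R\pi)_\sigma$ is semisimple. Apply \eqref{eq:natural} to the
inclusion of each subfunctor into $RI$, and to its projection onto the
corresponding functor $X\mapsto wX$. This shows that the matrix of $RI(\xi)$ is
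triangular, with diagonal entries $w\xi$ for $w\in W_\sigma$. The matrix of $t$
is triangular too, with diagonal entries $t_w$. So the diagonal entries of
$t\circ RI(\xi)$ are now the $t_w\,w\xi$.

Since $\xi$ was arbitrary, we conclude that
$$
\sum_{a\in A}p_{\gamma(a),a}=\sum_{w\in W_\sigma}t_w\,w
\qquad\text{in }\End_\C(E).
$$
Take traces on $E$, and use \eqref{eq:rank}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
For irreducible $\pi$, take $\tau=\pi$ in Corollary \ref{cor:rank-one}. So let
$\pi$ be reducible. There are two cases.

\smallskip
\emph{The case $W_\sigma=\{1,w\}$ with $w\neq1$.}
There is a unique character $\nu\colon M\to\R_{>0}$ such that
$\sigma\otimes\nu^{-1}$ has unitary central character. Being supercuspidal,
$\sigma\otimes\nu^{-1}$ is then unitary. By uniqueness, $w$ fixes
$\nu\in X^*(M)\otimes\R$. Since $w$ acts by $-1$ on $V$, the image of $\nu$ in
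$V$ is zero, so $\nu$ extends to $G$. Thus $\pi$ is a twist of a unitary
representation, and is semisimple. By (A) and (B) it has at most two
irreducible summands, so $\pi=\pi_1\oplus\pi_2$.

Apply Proposition \ref{prop:trace}, with $\gamma$ and $t$ the identity. Part (b)
gives
$$
\dim\Ext^1_G(\pi_1,\pi_1)+\dim\Ext^1_G(\pi_2,\pi_2)
=\tr(1\mid V)+\tr(w\mid V)=0,
$$
so both terms vanish. Part (a) gives $\pi_1\not\cong\pi_2$ and
$\Ext^1_G(\pi_i,\pi_1\oplus\pi_2)=\C$. Hence $\Ext^1_G(\pi_i,\pi_j)=\C$ for
$i\neq j$.

\smallskip
\emph{The case $W_\sigma=\{1\}$.}
The only parabolic subgroups with Levi factor $M$ are $P$ and its opposite
$P^-$. Put $\pi^-=i_{P^-}^G\sigma$. List the constituents of $\pi$ with
multiplicity; by (C), these are also the constituents of $\pi^-$. Since $\sigma$
occurs only once in $R\pi$, (A) shows that just one member of the list embeds
in $\pi$. Likewise, just one embeds in $\pi^-$. By (C), every member embeds in
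$\pi$ or in $\pi^-$. As $\pi$ is reducible, the list therefore consists of two
inequivalent representations $\pi_1,\pi_2$, and we have exact sequences
$$
0\to\pi_2\to\pi^-\to\pi_1\to0,
\qquad
0\to\pi_1\to\pi\to\pi_2\to0,
$$
with $\Hom_G(\pi_1,\pi^-)=\Hom_G(\pi_2,\pi)=0$.

By Corollary \ref{cor:rank-one}, applied to $P^-$ and to $P$, we have
$\Ext^r_G(\pi_1,\pi^-)=0$ for all $r$, and $\Ext^r_G(\pi_1,\pi)=0$ for
$r\geq2$. The two sequences thus give
\begin{align*}
\Ext^r_G(\pi_1,\pi_1)&\cong\Ext^{r+1}_G(\pi_1,\pi_2)&&\text{for } r\geq0,\\
\Ext^{r+1}_G(\pi_1,\pi_2)&\cong\Ext^{r+2}_G(\pi_1,\pi_1)&&\text{for } r\geq1.
\end{align*}
The first line, for $r=0$, says that $\Ext^1_G(\pi_1,\pi_2)=\C$. The two lines
together show that $\Ext^1_G(\pi_1,\pi_1)\cong\Ext^{2m+1}_G(\pi_1,\pi_1)$ for
all $m\geq0$, so this group is zero by (E). Exchanging $P$ and $P^-$ gives the
remaining two groups.
\end{proof}

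\begin{rem}
In the first case, the proof also exhibits the extensions. For $0\neq v\in V$,
let $\xi$ be the class of
$\sigma\otimes\left(\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\right)$.
The restriction of $I(\xi)$ to $\pi_i$ is $\Phi_i^{-1}(\xi)\neq0$, and its
component in $\Ext^1_G(\pi_i,\pi_i)$ is zero. So
$i_P^G\bigl(\sigma\otimes\left(\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\right)\bigr)$
is the direct sum of a non-split extension of $\pi_1$ by $\pi_2$ and a non-split
extension of $\pi_2$ by $\pi_1$. For the unramified principal series of
$\SL_2(k)$, a different construction, due to Savin, is given in \cite[\S4]{AP}.
\end{rem}

\section{Preliminary results for Theorem \ref{thm:sln}}
\label{sec:sln-prelim}

From now on $G=\SL_n(k)$, $P$ is its upper triangular Borel subgroup, and $M$
is its diagonal torus, so that $W$ is the symmetric group on $n$ letters. Let
$\widetilde M$ be the diagonal torus of $\GL_n(k)$, let $\lambda$ be its
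character $1\otimes\omega\otimes\cdots\otimes\omega^{n-1}$, and put
$\sigma=\lambda|_M$.

The groups $G$ and $\GL_n(k)$ have the same flag variety and the same Bruhat
cells. So restriction of functions identifies $\Pi|_G$ with $\pi=I\sigma$, and
identifies the Jacquet module of $\Pi$ with $R\pi$, compatibly with the
filtrations in (B). Thus the action of $M$ on $R\pi$ extends to
$\widetilde M$. This action preserves the filtration, $\widetilde M$ acts on the
quotient $w\sigma$ by $w\lambda$, and $\varepsilon\colon R\pi\to\lambda$ is
$\widetilde M$-equivariant.

The following lemma is well known (cf.\ \cite{GK}). We include the proof for
completeness.

\begin{lemma}
\label{lem:sln}
\leavevmode
\begin{enumerate}[(a)]
\item
There is an isomorphism $\mu\mapsto w_\mu$ from $S$ to $W_\sigma$ such that
$w_\mu\lambda=\lambda\cdot(\mu\circ\det)$. Under this isomorphism, $V\cong Y$.
\item
The representation $\pi$ is a direct sum of $n$ inequivalent irreducible
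subrepresentations. The group $\GL_n(k)$ permutes them through its quotient
$Q$, which acts simply transitively.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A permutation $w$ fixes $\sigma$ exactly when
$w\lambda=\lambda\cdot(\mu\circ\det)$ for some character $\mu$ of $k^\times$.
Comparing first coordinates shows that $\mu\in S$. Each $\mu\in S$ arises from
exactly one $w$, namely a cyclic shift. The cyclic shifts permute the
coordinates simply transitively, so $V=\C^n/\C(1,\dots,1)$ is the regular
representation of $S$ modulo the trivial one. This is isomorphic to $Y$.

(b) No ratio of two components of $\lambda$ is the absolute value character, so
$\Pi$ is irreducible \cite[Theorem 4.2]{BZ}. Its twist by $\omega\circ\det$ is
induced from $w_\omega\lambda$, and so is isomorphic to $\Pi$ by (C). Hence
there is an invertible operator $\Theta$ with
$\Theta\,\Pi(g)=\omega(\det g)\,\Pi(g)\,\Theta$ for all $g\in\GL_n(k)$. By
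Schur's lemma we may scale it so that $\Theta^n=1$. The operator $\Pi(g)$ maps
the $\zeta$-eigenspace of $\Theta$ onto the $\omega(\det g)\zeta$-eigenspace. So
there are $n$ non-zero eigenspaces, they are $G$-stable, and $Q$ permutes them
simply transitively. Now $\pi$ is unitary, hence semisimple, and by (A) and (B)
it has at most $|W_\sigma|=n$ irreducible summands. The eigenspaces are therefore
irreducible. They are inequivalent by Proposition \ref{prop:trace}(a).
\end{proof}

\section{Proof of Theorem \ref{thm:sln}}

\begin{proof}
Fix $e\in k^\times$, and let $t$ be the action on $R\pi$ of
$d=\diag(e^{-1},1,\dots,1)\in\widetilde M$. It commutes with $M$ and preserves
the filtration. Since $\Pi(d)\pi_{ae}=\pi_a$, we have $t(R\pi_{ae})=R\pi_a$.
Since $\lambda(d)=1$, we have $\varepsilon\circ t=\varepsilon$ and
$t_{w_\mu}=(w_\mu\lambda)(d)=\mu(e)^{-1}$. By Lemma \ref{lem:sln}, we may apply
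Proposition \ref{prop:trace}(b) with $A=Q$ and $\gamma(a)=ae$. This gives
$$
\sum_{a\in Q}\dim\Ext^r_G(\pi_a,\pi_{ae})
=\sum_{\mu\in S}\mu(e)^{-1}\tr(\mu\mid\Lambda^rY)
=n\dim\Lambda^rY[e].
$$
Conjugation by $\diag(a,1,\dots,1)$ is an automorphism of $G$ that carries the
pair $(\pi_1,\pi_e)$ to $(\pi_a,\pi_{ae})$. So the $n$ terms on the left are
equal, and each of them is $\dim\Lambda^rY[e]$. Taking $e=ba^{-1}$ gives the
first assertion. The second follows because $Y$ is the sum of the non-trivial
characters of $S$, each occurring once.
\end{proof}

\end{document}
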